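\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\B{\mathbb B}
\def\mc{\mathcal}
\def\ddb{\partial\bar\partial}
\def\id{{\rm id}}
\def\Ind{{\rm Ind}}
\def\adj{\operatorname{adj}}
\def\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Surfaces in $\partial\bar\partial$-threefolds]
{Compact complex surfaces as divisors in $\partial\bar\partial$-threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

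\begin{document}

\begin{abstract}
Using finite quotients of elliptic bundles and of compactified suspensions of
birational maps, we show that every non-K\"ahler elliptic surface, every Hopf
surface and every Kato surface is a smooth divisor in a simply connected compact
complex threefold satisfying the $\ddb$-lemma. The same holds for all their
blow-ups. Liu and Rao had obtained such a divisor for certain surfaces
bimeromorphic to Hopf surfaces. Together with the recently announced global
spherical shell theorem, our result shows that every compact complex surface is
a smooth divisor in a $\ddb$-threefold, with the possible exception of the Inoue
surfaces with $b_2=0$ and their blow-ups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact complex manifold satisfies the $\ddb$-lemma exactly when its
Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration
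defines a Hodge structure of weight $k$ on each $H^k$
\cite[(5.21)]{DGMS75}. For surfaces this is equivalent to being K\"ahler. For
threefolds it is a weaker condition, and it is a bimeromorphic invariant by work
of S.~Yang--X.~Yang \cite{YY20} and J.~Stelzig \cite{St21}.

L.~Meng \cite{Mn21} asked whether the lemma passes to submanifolds.
W.~Liu--S.~Rao \cite[Main Theorem 1.3]{LR26} answered this in the negative. They
found a $\ddb$-threefold containing a smooth divisor bimeromorphic to a Hopf
surface. Their divisor is an embedded resolution of a non-normal surface in one
of N.~Honda's twistor spaces \cite{Hn15}, and the twistor space is taken close to
a Moishezon one. Thus neither the Hopf surface nor its bimeromorphic model is
prescribed. This leaves the following problem.

\begin{quest}\label{quest}
Which compact complex surfaces are smooth divisors in compact
$\ddb$-threefolds?
\end{quest}

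A K\"ahler surface $S$ lies in $S\times\PP^1$, so the question concerns the
non-K\"ahler ones. Recall that a \emph{Kato surface} is a minimal surface with
$b_2>0$ containing a global spherical shell \cite{Ka78}. This class consists of
the Enoki, Inoue--Hirzebruch and intermediate surfaces. We reserve the name
\emph{Inoue surface} for the surfaces with $b_2=0$ of \cite{In74}.

\begin{mthm}\label{main}
Let $S$ be a compact complex surface whose minimal model is a non-K\"ahler
elliptic surface, a Hopf surface or a Kato surface. Then there is a smooth
compact complex threefold $X$ such that
\begin{enumerate}[(i)]
\item $X$ satisfies the $\ddb$-lemma;
\item $S$ is biholomorphic to a smooth divisor of $X$;
\item $X$ is simply connected, and $h^{p,0}(X)=h^{0,p}(X)=0$ for $p>0$.
\end{enumerate}
\end{mthm}

No genericity is assumed, and $S$ is realized up to biholomorphism. The list
includes secondary Hopf surfaces, Kodaira surfaces and properly elliptic
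surfaces. In particular every odd number occurs as $b_1(S)$.

A minimal non-K\"ahler surface is elliptic or of class VII \cite{BHPV04}. A class
VII surface with $b_2=0$ is a Hopf or an Inoue surface, by the theorem of
Bogomolov, Li--Yau--Zheng and Teleman; see \cite{Te94}. The global spherical
shell conjecture states that every minimal class VII surface with $b_2>0$ is a
Kato surface, and proofs of it are given in the recent preprints
\cite{OA26,VII26}. The following consequence relies on that statement, whereas
Theorem~\ref{main} does not.

\begin{cor}\label{cor-all}
Every compact complex surface which is not bimeromorphic to an Inoue surface is
biholomorphic to a smooth divisor of a compact $\ddb$-threefold.
\end{cor}

We have not been able to decide Question~\ref{quest} for Inoue surfaces and their
blow-ups.

In each case we first embed $S$, or a closely related surface, in a threefold $Y$
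with an involution, and then resolve a finite quotient of $Y$. The threefold $Y$
fails the $\ddb$-lemma, but its invariant forms satisfy it. Finite quotients were
used in this way for the Iwasawa manifold by
D.~Angella--T.~Suwa--N.~Tardini--A.~Tomassini \cite{ASTT20}; see \cite{CST26} for
recent developments. Our task is to build $Y$ around a given surface.

For an elliptic surface, $Y$ is a Seifert elliptic bundle over a rational surface
with anti-invariant Chern class. For Hopf and Kato surfaces we start from a
birational map $f$ of a rational surface which is conjugate to $f^{-1}$ by an
involution. We suspend $f$ over an elliptic curve, and compactify by adding the
orbit spaces of an attracting and of a repelling basin. To reach all Kato
surfaces, we construct such maps with a prescribed return germ at an attracting
cycle which absorbs every contracted curve. Flops then remove the superfluous
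exceptional curves from the divisor.

Several ingredients have precedents. The surface on which $f$ becomes an
automorphism is modelled on the compactification of H\'enon maps by
J.~Hubbard--P.~Papadopol--V.~Veselov \cite{HPV00}. G.~Dloussky--K.~Oeljeklaus
\cite{DO99} obtained Kato surfaces from the basins of H\'enon maps, and Dloussky
\cite{Dl16} studied birational representatives of Kato germs. For Hopf surfaces
our compactification is akin to the surgery of H.~Tsuji \cite{Ts84}.

The paper is organized as follows. Section~\ref{sec-prelim} treats finite
quotients and changes of bimeromorphic model. Section~\ref{sec-elliptic} deals
with elliptic surfaces. In Section~\ref{sec-susp} we construct the compactified
suspension, compute its cohomology and apply it to Hopf surfaces.
Section~\ref{sec-kato} handles Kato surfaces and completes the proofs.

Throughout, compact manifolds are connected. We write $A(Y)$ for the double
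complex of smooth forms, $H^{p,q}$ for Dolbeault cohomology and $F^\bullet$ for
the Hodge filtration. Cohomology has complex coefficients unless a sheaf is
indicated. A surface $S$ is called \emph{embeddable} if there is a threefold $X$
with the properties (i)--(iii) of Theorem~\ref{main}.

\section{Preliminaries: finite quotients and modifications}\label{sec-prelim}

This section contains two reductions. The first produces the ambient threefold
from a group action, and the second changes the bimeromorphic model of the
divisor.

\subsection{A criterion for finite quotients}

\begin{defn}\label{def-adm}
Let $G$ be a finite group of automorphisms of a compact complex threefold $Y$.
The pair $(Y,G)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $H^{p,0}(Y)^G=H^{0,p}(Y)^G=0$ for $p>0$.
\item[(A2)] The Fr\"olicher spectral sequence of $A(Y)^G$ degenerates at $E_1$.
\item[(A3)] $F^2H^3(Y)^G$ contains no nonzero real class.
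\item[(A4)] A nonempty Zariski open subset of $Y/G$ is the quotient of a simply
connected complex manifold by a properly discontinuous group of automorphisms
generated by elements with fixed points.
\end{itemize}
\end{defn}

\begin{prop}\label{prop-quot}
Let $(Y,G)$ be admissible, and let $T\subset Y$ be a smooth compact surface with
stabilizer $H\subset G$. Suppose that $H$ acts freely on $T$ and that
$gT\cap T=\varnothing$ for $g\notin H$. Then $T/H$ is embeddable.
\end{prop}

\begin{proof}
The space $Y/G$ is smooth near $T/H$, so it has a resolution $X$ containing
$T/H$. Holomorphic forms on $X$ pull back to invariant holomorphic forms on $Y$.
Hence $h^{p,0}(X)=0$ for $p>0$.

The open set in (A4) is simply connected by Armstrong's theorem \cite{Ar68}.
Resolving quotient singularities does not change the fundamental group
\cite[Theorem 7.8]{Ko93}. Thus $X$ has a simply connected Zariski open subset,
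and so $X$ is simply connected.

It remains to prove the $\ddb$-lemma, which also gives $h^{0,p}=h^{p,0}$. By (A1)
and Serre duality, $H^{p,q}(Y)^G$ vanishes unless $p=q$ or $\{p,q\}=\{1,2\}$, and
the groups of bidegrees $(2,1)$ and $(1,2)$ have the same dimension. By (A2) and
(A3), each $H^k(Y)^G$ is then a Hodge structure of weight $k$. So $A(Y)^G$
satisfies the $\ddb$-lemma by \cite[(5.17), (5.21)]{DGMS75}.

Let $Y'\to Y$ be the blow-up of a smooth invariant center, which consists of
points and curves. Pushforward to the complex $\mc D(Y)$ of currents and the
quotient map give an equivariant $E_1$-isomorphism
\[
A(Y')\longrightarrow \mc D(Y)\oplus A(Y')/A(Y),
\]
and the last summand is $E_1$-isomorphic to a sum of shifted double complexes of
components of the center \cite[\S~5]{St21}. These components are K\"ahler. The
$\ddb$-lemma is preserved by $E_1$-isomorphisms and passes to direct summands, so
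it holds for $A(Y')^G$.

By equivariant resolution \cite{BM97}, finitely many such blow-ups turn
$Y\dashrightarrow X$ into a $G$-invariant holomorphic surjection $\phi:Y''\to X$.
Since $\phi_*\phi^*=\deg\phi$, the Bott--Chern cohomology of $X$ injects into
that of $A(Y'')^G$. Hence it injects into $H^\bullet(X)$, which is the
$\ddb$-lemma for $X$.
\end{proof}

\subsection{Blowing the divisor up and down}

\begin{lemma}\label{lem-model}
Let $S'\to S$ be the blow-up of a point $x$.
\begin{enumerate}[(i)]
\item If $S$ is embeddable, then so is $S'$.
\item If $S'$ is embeddable and $x$ lies on a compact curve of $S$, then $S$ is
embeddable.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (i) and (iii) of Theorem~\ref{main} are bimeromorphic invariants of
smooth compact threefolds; for the first see \cite[Theorem 1.3]{YY20}. So we may
modify the ambient threefold freely. To prove (i), blow it up at $x$.

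For (ii), let $S'\subset X$ have normal bundle $N$, and let $C\subset S'$ be the
exceptional curve. Let $D$ be an effective divisor on $S'$. Its ideal in $X$ is
locally $(s,d(z,w))$, where $s,z,w$ are coordinates and $S'=\{s=0\}$. In the
blow-up of this ideal, the strict transform of $S'$ is the hypersurface $u=0$ of
the smooth chart $s=u\,d(z,w)$. It is isomorphic to $S'$ and has normal bundle
$N(-D)$. The singularities of the blow-up lie away from it and can be resolved.

By hypothesis there is an irreducible curve $C_1\subset S'$ with $C_1\cdot C>0$.
Taking $D=aC_1+bC$ for suitable $a,b\ge0$, we may therefore assume $N\cdot C=-1$.
Then $N_{C/X}\cong\mc O(-1)^{\oplus2}$.

Now perform the Atiyah flop: blow up $C$, and contract the exceptional quadric $Q$
along its other ruling onto a curve $C^+$ \cite{FN71}. The strict transform of $S'$
is isomorphic to $S'$, and it cuts $Q$ transversally in one fiber of the
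contracted ruling. Its image thus meets $C^+$ in one point, with intersection
number one, and so is smooth. The map from $S'$ to this image contracts exactly
$C$. Hence the image is isomorphic to $S$.
\end{proof}

\section{Non-K\"ahler elliptic surfaces}\label{sec-elliptic}

In this section we extend an elliptic surface to an elliptic bundle over a
rational surface with an involution. The cohomology is computed by the usual
method for principal torus bundles; compare \cite{Ho93}.

\begin{prop}\label{prop-elliptic}
Every minimal non-K\"ahler elliptic surface $S$ is embeddable.
\end{prop}

\begin{proof}
\emph{Step 1: the surface.}
Since $b_1(S)$ is odd, all singular fibers are multiples of smooth curves and the
monodromy is trivial; see \cite[Chapter II, \S~7]{FM94}. Thus $S$ is a principal
bundle with group $E=\C/\Lambda$ over an orbifold curve $\mc C$, whose isotropy
groups act freely on the fibers. Let $C$ be the underlying curve. Choose a basis
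$\lambda_1,\lambda_2$ of $\Lambda$ and set
\[
\rho:(\C^*)^2\longrightarrow E,\qquad
\rho(z_1,z_2)=(\lambda_1\log z_1+\lambda_2\log z_2)/2\pi i .
\]
This homomorphism maps two copies of the exponential sequence of $\mc C$ to
$0\to\Lambda\to\mc O\to\mc O(E)\to0$. It is bijective on the left terms and split
surjective on the middle terms. Since $H^2(\mc C,\mc O)=0$, the induced map
${\rm Pic}(\mc C)^2\to H^1(\mc C,\mc O(E))$ is onto. Hence $S$ is associated
through $\rho$ with two orbifold line bundles
\[
L_k=\mc O\Bigl(\sum_j r_{jk}c_j\Bigr),\qquad r_{jk}\in\tfrac1{m_j}\Z,\quad k=1,2 .
\]
Here the $c_j\in C$ are distinct points of orbifold orders $m_j\ge1$, and they
include all orbifold points. Some $r_{jk}$ is nonzero, as $S$ is not K\"ahler.

\smallskip\noindent\emph{Step 2: the threefold.}
Fix a linear involution $\iota$ of $\PP^2$ and a plane model of $C$ which is not
invariant. After equivariant blow-ups, this model and its image become disjoint
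smooth curves $C^+\cong C$ and $C^-=\iota C^+$. Blow up the points $c_j\in C^+$
and $\iota c_j\in C^-$. Call the resulting surface $P$ and the last exceptional
curves $e_j^\pm$. Let $\mc P$ be $P$ with an orbifold structure of order $m_j$
along $e_j^\pm$. Let $Y\to\mc P$ be the principal $E$-bundle associated through
$\rho$ with
\[
\mc L_k=\mc O\Bigl(\sum_j r_{jk}(e_j^+-e_j^-)\Bigr),\qquad k=1,2 .
\]
Up to sign, the isotropy groups act on the fibers as they do for $S$. So $Y$ is a
smooth compact threefold. The preimage of $C^+$ is $S$.

Since $\iota^*\mc L_k=\mc L_k^{-1}$, the involution lifts to $Y$. Over
$P^\circ=P\setminus\bigcup e_j^\pm$ the bundle is trivial, and the lift is
$(y,x)\mapsto(\iota y,-x)$. Clearly $\iota S\cap S=\varnothing$. By
Proposition~\ref{prop-quot}, it suffices to show that $(Y,\langle\iota\rangle)$ is
admissible.

The surface $P^\circ$ is a rational surface minus finitely many points. It is
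therefore simply connected, and it meets the fixed curve of $\iota$. Condition
(A4) follows by taking $P^\circ\times\C$ with the involutions
$(y,x)\mapsto(\iota y,\lambda-x)$, $\lambda\in\Lambda$.

\smallskip\noindent\emph{Step 3: the cohomology.}
The compact complex group $E$ acts holomorphically, hence trivially, on
$H^{p,q}(Y)$. We may thus replace $A(Y)$ by the complex of $E$-invariant forms,
which is $A(\mc P)\otimes\bigwedge(\eta,\bar\eta)$. Here $\eta$ is the connection
form of type $(1,0)$ given by $\iota$-compatible Hermitian metrics on the
$\mc L_k$. It satisfies $\iota^*\eta=-\eta$, and $d\eta$ is a $(1,1)$-form on
$\mc P$ with class
\[
\kappa=\pm\sum_j(\lambda_1r_{j1}+\lambda_2r_{j2})(e_j^+-e_j^-).
\]
This is a nonzero combination of disjoint $(-1)$-curves, so $\kappa\bar\kappa\neq0$.

Let $H^\pm$ be the eigenspaces of $\iota$ on $H^\bullet(\mc P)=H^\bullet(P)$. All
classes have type $(p,p)$, and $\kappa,\bar\kappa\in H^-\subset H^2$. The
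$\iota$-invariant Dolbeault and de Rham cohomologies of $Y$ are both computed from
\[
H^+\oplus H^-\eta\oplus H^-\bar\eta\oplus H^+\eta\bar\eta .
\]
For the former, the Gysin sequence gives the differential $\eta\mapsto\kappa$,
$\bar\eta\mapsto0$. For the latter, the Leray spectral sequence has
$d_2\eta=\kappa$ and $d_2\bar\eta=\bar\kappa$, and $d_3=0$ by parity. In both
cases the differential is nonzero on $\eta\bar\eta$, maps onto $H^4(P)$, and has
total rank two. This proves (A2), and (A1) follows from the bidegrees. Moreover,
\[
H^3(Y)^\iota=\{a\eta+a'\bar\eta:\ a,a'\in H^-,\ a\kappa+a'\bar\kappa=0\}
\big/\C(\kappa\bar\eta-\bar\kappa\eta).
\]

Consider a closed invariant $3$-form in $F^2$. Its coefficient of $\eta\bar\eta$ is
a closed $(1,0)$-form on $\mc P$, hence zero. Its coefficient of $\bar\eta$ is then
a closed $(2,0)$-form, hence also zero. So its class is $a\eta$ with $a\kappa=0$.
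If the class is real, then $a\eta-\bar a\bar\eta$ is a multiple of
$\kappa\bar\eta-\bar\kappa\eta$, so $a\in\C\bar\kappa$. As $\kappa\bar\kappa\ne0$,
we get $a=0$. This proves (A3).
\end{proof}

\section{Threefolds attached to reversible birational maps}\label{sec-susp}

This section attaches an admissible pair to a birational map with simple critical
dynamics. We first turn the map into an automorphism of an open surface. We then
compactify its suspension and compute the cohomology of the result.

\begin{defn}\label{def-system}
A \emph{reversible system} $(R,f,\iota,\Sigma)$ consists of a smooth projective
rational surface $R$, a birational map $f$ of $R$, a biregular involution $\iota$
with $\iota f\iota=f^{-1}$, and a finite set $\Sigma\subset R$ such that
\begin{enumerate}[(i)]
\item $\Sigma\cap\iota\Sigma=\varnothing$, and $\Sigma$ contains the indeterminacy
set $\Ind(f^{-1})$;
\item $f(\Sigma)\subset\Sigma$, and $\Sigma$ contains exactly one periodic orbit,
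which is attracting.
\end{enumerate}
\end{defn}

By (i) we have $\Ind(f)\subset\iota\Sigma$, so $f$ is holomorphic near $\Sigma$.
Choose Hermitian norms for which $\|Df\|<1$ at each point of $\Sigma$. Let $\B^+$
be a disjoint union of small closed coordinate balls around these points, such
that $f$ contracts $\B^+$ into its interior and $\B^-:=\iota\B^+$ is disjoint from
$\B^+$.

\subsection{The surface of orbits}

Let $\Gamma$ be the minimal resolution of the graph of $f$, with projections
$\pi_1,\pi_2:\Gamma\to R$. An \emph{orbit} is a finite or bi-infinite sequence
$(\gamma_k)$ in $\Gamma$ with $\pi_2\gamma_{k-1}=\pi_1\gamma_k$. We write
$x_k=\pi_1\gamma_k$ and $x_{k+1}=\pi_2\gamma_k$. Let $R_{a,b}$ be the compact space
of orbits running from $x_a$ to $x_b$.

If $x_k\notin\iota\Sigma$, then $x_k$ determines $\gamma_k$, and
$x_{k+1}\notin\iota\Sigma$ because $f^{-1}(\iota\Sigma)\subset\iota\Sigma$. So the
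whole future depends holomorphically on $x_k$. Likewise $x_k\notin\Sigma$
determines the past. Now $R_{a,b}$ is covered by the open sets
\[
\{x_a\notin\iota\Sigma\},\qquad \{x_b\notin\Sigma\},\qquad
\{x_k\notin\Sigma,\ x_{k+1}\notin\iota\Sigma\}\quad(a\le k<b),
\]
as one sees by taking the last $k$ with $x_k\in\iota\Sigma$. These are Zariski open
subsets of $R$ or of $\Gamma$. Hence $R_{a,b}$ is a smooth projective rational
surface.

Put $R_n=R_{-n,n}$. Its subsets $\{x_{-n}\in\B^+\}$ and $\{x_n\in\B^-\}$ are
disjoint copies of $\B^+$ and $\B^-$. Their complement $V_n$ is simply connected.
Every point of $V_n$ extends uniquely to a bi-infinite orbit, and in this way
$V_n\Subset V_{n+1}$. Thus
\[
V=\bigcup_n V_n
\]
is a simply connected complex surface. It consists of all bi-infinite orbits except
those contained in $\B^+$ or in $\B^-$, which are the periodic orbits in $\Sigma$
and $\iota\Sigma$. The shift and the reversal, given by
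\[
x_k(f\xi)=x_{k+1}(\xi),\qquad x_k(\iota\xi)=\iota x_{-k}(\xi),
\]
are automorphisms of $V$ with $\iota f\iota=f^{-1}$. For $\xi\in V$ set
\[
n^+(\xi)=\inf\{k:x_k\in\B^+\},\qquad n^-(\xi)=\sup\{k:x_k\in\B^-\}.
\]
Then $n^-<n^+$ and $V_n=\{n^+>-n,\ n^-<n\}$. The \emph{basins}
$U^\pm=\{n^\pm\text{ is finite}\}$ are open and $f$-invariant, and $\iota$
exchanges them. The function $n^\pm$ is locally bounded on $U^\pm$.

\subsection{The compactified suspension}

Fix a real number $\ell>0$. Consider the open subset
\[
\widetilde Y=(V\times\C^*)\cup(U^+\times\{0\})\cup(U^-\times\{\infty\})
\]
of $V\times\PP^1$, with the automorphisms
\[
g(\xi,t)=(f\xi,e^\ell t),\qquad \iota(\xi,t)=(\iota\xi,1/t).
\]
Put $s=-\ell^{-1}\log|t|\in[-\infty,\infty]$. Let $\mu(\xi,t)$ be the median of the
three numbers $n^-(\xi)$, $s$, $n^+(\xi)$. Then
\begin{equation}\label{eq-mu}
n^-\le\mu\le n^+,\qquad \min(n^+,s)\le\mu\le\max(n^-,s),\qquad
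\mu\circ g=\mu-1 .
\end{equation}
These inequalities show that $\mu$ is finite and locally bounded on
$\widetilde Y$. So $\langle g\rangle$ acts freely and properly discontinuously.
They also show that $\{|\mu|\le1\}$ lies in the compact subset
\[
K=\{\xi\in\overline{V_2}\}\cap\{s\le1\text{ or }x_1\in\B^+\}
\cap\{s\ge-1\text{ or }x_{-1}\in\B^-\}
\]
of $\widetilde Y$. Therefore
\[
Y=\widetilde Y/\langle g\rangle
\]
is a compact complex threefold. It contains the disjoint smooth surfaces
$S^\pm=U^\pm/\langle f\rangle$, and $\iota$ descends to an involution of $Y$
exchanging them.

\begin{thm}\label{thm-susp}
For $\ell$ large, $(Y,\langle\iota\rangle)$ is admissible. In particular, $S^+$ is
embeddable.
\end{thm}

The circle $S^1$ acts on $Y$ by rotating $t$. The size of $\ell$ is used only in
the following lemma.

\begin{lemma}\label{lem-weights}
For $\ell$ large, $S^1$ acts trivially on all $H^{p,q}(Y)$.
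\end{lemma}

\begin{proof}
Let $\mc V^p$ and $\mc T$ be the bundles on $Y$ induced by $\Omega_V^p$ and
$\Omega^1_{\PP^1}$. Then $\Omega_Y^p=\mc V^p\oplus(\mc V^{p-1}\otimes\mc T)$. Serre
duality exchanges $\mc V^p$ and $\mc V^{2-p}\otimes\mc T$, and $\iota$ changes the
sign of the weights. So it suffices to show that every $\bar\partial$-closed
$\mc V^p$-valued $(0,q)$-form $\alpha$ of weight $k\ge1$ is exact.

Put $r=\log|t|^2$. On $V\times\C^*$ write
\[
\alpha=t^k\Bigl(a_r+\frac{d\bar t}{\bar t}\wedge b_r\Bigr),
\]
where $a_r,b_r$ are forms on $V$. Since $\alpha$ is closed,
$\partial a_r/\partial r=\bar\partial_Vb_r$. The families $t^ka_r$ and $t^kb_r$ are
$g$-invariant and extend smoothly to $\widetilde Y$, so they are bounded on $K$.

Fix a Hermitian metric on $V$, and let $\Theta\ge1$ bound $\|Df^{\pm1}\|$ on
$\overline{V_2}$. This number does not depend on $\ell$. Assume $\ell\ge8\log\Theta$.
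Let $\xi\in V_c$ for a fixed $c$, let $|t|\ge1$, and put
$n=\lfloor\mu(\xi,t)\rfloor$. Then $g^n(\xi,t)\in K$, and \eqref{eq-mu} gives
$s-c-1\le n\le c$. For $n\le j<-c$ we have $n^-(\xi)\le j<n^+(\xi)$, so
$f^j\xi\in V_2$. Hence $\|Df^n(\xi)\|\le C\Theta^{|s|}$, with $C$ depending only on
$c$. Forms on $V$ have degree at most four. Therefore, locally uniformly on $V$,
\[
|a_r|+|b_r|=O\bigl(|t|^{-k}\Theta^{4|s|}\bigr)=O(|t|^{-1/2})\qquad(t\to\infty).
\]

We can thus define a continuous $g$-invariant form
\[
\beta=-t^k\int_r^\infty b_{r'}\,dr' ,
\]
and $\bar\partial\beta=\alpha$ on $V\times\C^*$ in the sense of currents. Near
$S^\pm$ we have $b_r=O(|t|^{-k})$, so $\beta$ is bounded there. An equation
$\bar\partial\beta=\alpha$ between bounded forms extends across a smooth divisor.
Hence $\alpha$ is exact as a current on $Y$, and its class vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-susp}]
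\emph{Step 1: reduction to a mapping torus.}
The quotient $\overline M=Y/S^1$ is a compact oriented real $5$-manifold with
boundary $S^+\sqcup S^-$. Its interior $M$ is the mapping torus of $f:V\to V$, and
$Y\setminus(S^+\cup S^-)=M\times S^1$. Let $\Omega^\bullet$ be the complex of sheaves
on $\overline M$ induced by the sheaf-theoretic inverse image of $\Omega_V^\bullet$.
It is a multiplicative resolution of $\C$ with $\Omega^3=0$. It defines filtrations
$F^\bullet$ on $H^\bullet(\overline M)$ and $H_c^\bullet(M)$.

Each $S^1$-orbit has a basis of invariant Stein neighborhoods $W\times\Delta$, where
$W\subset V$ and $\Delta$ is an annulus or a disc. An invariant holomorphic form on
$W\times\Delta$ is $\omega+\omega'\wedge dt/t$ with $\omega,\omega'$ holomorphic on
$W$, and $\omega'=0$ if $\Delta$ is a disc. The invariant smooth forms give fine
resolutions of these sheaves on $\overline M$. By Lemma~\ref{lem-weights},
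\begin{align}
H^{p,q}(Y)&=H^q(\overline M,\Omega^p)\oplus H_c^q(M,\Omega^{p-1})\wedge dt/t,
\label{eq-dol}\\
H^k(Y)&=H^k(\overline M)\oplus H_c^{k-1}(M)\cup[dt/t].\label{eq-dr}
\end{align}
In \eqref{eq-dr}, $F^p$ is the sum of $F^p$ on the first summand and $F^{p-1}$ on
the second. Serre duality on $Y$ and Poincar\'e--Lefschetz duality give
\begin{equation}\label{eq-dual}
H^q(\overline M,\Omega^p)\cong H_c^{3-q}(M,\Omega^{2-p})^*,\qquad
H^k(\overline M)\cong H_c^{5-k}(M)^* .
\end{equation}

\smallskip\noindent\emph{Step 2: cohomology with compact supports.}
Closed balls are Stein compact sets. Hence there are exact sequences
\[
0\to H^0(R_n,\Omega^p)\to\Omega^p(\B^+)\oplus\Omega^p(\B^-)\to
H_c^1(V_n,\Omega^p)\to H^1(R_n,\Omega^p)\to0,
\]
and $H_c^q(V_n,\Omega^p)=H^q(R_n,\Omega^p)$ for $q\ge2$. We pass to the direct limit
under pullback by $R_{n+1}\to R_n$. On $\Omega^p(\B^\pm)$ the transition map is
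$(f^{\pm1})^*$, and the same operator induces the action of $f^{\pm1}$ on the limit.

Since $f^{\pm1}$ is a contraction of $\B^\pm$, the Neumann series shows that
$1-(f^{\pm1})^*$ is bijective on $\Omega^1(\B^\pm)$, on $\Omega^2(\B^\pm)$, and on
the functions vanishing at the centers of the balls. Put
\[
\mc N=\varinjlim H^2(R_n),\qquad
\Pi=\{\text{functions on the two periodic orbits}\}/\C .
\]
Modulo subspaces on which $1-f^*$ is bijective, the only nonzero groups
$H_c^q(V,\Omega^p)$ are therefore $\Pi$, $\mc N$ and $\C$, for $(p,q)=(0,1)$, $(1,1)$
and $(2,2)$ respectively. The same argument with constant coefficients shows that the
nonzero groups $H_c^k(V)$ are $\Pi$, $\mc N$ and $\C$, for $k=1,2,4$.

Write a superscript $f$ for invariants and a subscript $f$ for coinvariants. For
$\mc F=\Omega^p$ or $\C$, the fiber $V=\{|t|=1\}\subset M$ gives the Wang sequence
\[
0\to H_c^{q-1}(V,\mc F)_f\to H_c^q(M,\mc F)\to H_c^q(V,\mc F)^f\to0 .
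\]
Thus the groups $H^q_c(M,\Omega^p)$ vanish except for
\begin{equation}\label{eq-table}
\begin{aligned}
H_c^1(M,\Omega^0)&=\Pi^f,& H_c^2(M,\Omega^0)&=\Pi_f,\\
H_c^1(M,\Omega^1)&=\mc N^f,& H_c^2(M,\Omega^1)&=\mc N_f,\\
H_c^2(M,\Omega^2)&=\C,& H_c^3(M,\Omega^2)&=\C .
\end{aligned}
\end{equation}
They are finite-dimensional by \eqref{eq-dol}, and their total dimension equals that
of $H_c^\bullet(M)$. By \eqref{eq-dol}--\eqref{eq-dual}, the Fr\"olicher spectral
sequence of $Y$ degenerates at $E_1$. This gives (A2).

The same formulae give $H^{p,0}(Y)=0$ for $p>0$, $H^{0,2}(Y)=H^{0,3}(Y)=0$ and
$h^{0,1}(Y)=1$. So $H^{0,1}(Y)\cong H^1(Y)$ is spanned by the class $\theta$ of the
cyclic covering $\widetilde Y\to Y$. Since $\iota^*\theta=-\theta$, (A1) follows.

\smallskip\noindent\emph{Step 3: the middle cohomology.}
Superscripts $\pm$ on cohomology groups now denote the eigenspaces of $\iota$. The
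line $\Pi_f$ is spanned by the characteristic function of one periodic orbit, so
$\iota$ acts on it by $-1$. Moreover $\iota$ reverses the base circle of $M$. Hence
it acts trivially on the images of $\Pi_f$ in $H_c^2(M)$ and in $H_c^2(M,\Omega^0)$.
This has two consequences:
\begin{equation}\label{eq-minus}
H_c^2(M)^-\subset F^1H_c^2(M),\qquad
H_c^2(M)^-\to H_c^2(V)=\mc N\ \text{ is injective}.
\end{equation}

Let $\gamma\in F^2H^3(Y)^+$ be real. Write $\gamma=a+c\cup[dt/t]$ with
$a\in F^2H^3(\overline M)^+$ and $c\in H_c^2(M)^-$. The class $a$ pairs trivially with
$H_c^2(M)^+$, because $\iota$ reverses the orientation of $M$. It pairs trivially with
$H_c^2(M)^-$ by \eqref{eq-minus}, because $F^3=0$. Hence $a=0$.

On $M\times S^1$ we have $[dt/t]=\ell\theta+2\pi i\vartheta$, where $\vartheta$
generates $H^1(S^1,\Z)$. Thus
\[
\gamma=\ell\,c\cup\theta+2\pi i\,c\cup\vartheta
\ \in\ H^3(\overline M)\oplus H_c^2(M)\cup\vartheta ,
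\]
and this decomposition of $H^3(Y)$ is defined over $\R$. Since $\gamma$ is real, $c$
is purely imaginary. Then $c\cup\theta\in H^3(\overline M)$ is both real and
imaginary, so it vanishes. Pairing it with $c$ gives $(c|_V)^2=0$.

Now $i\,c|_V$ is a real anti-invariant class in $H^2(R_n)=H^{1,1}(R_n)$ for some $n$.
It is orthogonal to an $\iota$-invariant ample class. By the Hodge index theorem
$c|_V=0$, and so $c=0$ by \eqref{eq-minus}. This proves (A3).

\smallskip\noindent\emph{Step 4: fixed points.}
An automorphism of a rational surface has a fixed point, by the holomorphic Lefschetz
formula. A fixed point of $\iota$ on $R$ lies outside $\Sigma\cup\iota\Sigma$. It
determines a unique orbit, which is a fixed point of $\iota$ in $V$.

Similarly, $f\iota$ acts on $R_{-1,0}=\Gamma$ with a fixed point. At this point
$x_{-1}=\iota x_0$. If $x_{-1}$ were in $\Sigma$, then $x_0$ would lie in
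$\Sigma\cap\iota\Sigma$. So $x_{-1}\notin\Sigma$ and $x_0\notin\iota\Sigma$, and we
obtain a fixed point of $f\iota$ in $V$.

Put $t=e^u$. The complement of $S^+$ in $Y/\langle\iota\rangle$ is the quotient of
$V\times\C$ by the group generated by the three involutions
\[
(\xi,u)\longmapsto(\iota\xi,-u),\quad(\iota\xi,2\pi i-u),\quad(f\iota\xi,\ell-u).
\]
Each has a fixed point. This proves (A4). The last assertion follows from
Proposition~\ref{prop-quot}.
\end{proof}

\subsection{Hopf surfaces}

\begin{prop}\label{prop-hopf}
Every Hopf surface $S$ is embeddable.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-elliptic} we may assume that $S$ is not elliptic. By Kodaira
\cite[Theorem 32]{Kd66}, $S=(\C^2\setminus\{0\})/\langle f,e\rangle$, where
\[
f(z,w)=(\alpha z+cw^m,\beta w),\qquad e(z,w)=(\varepsilon_1z,\varepsilon_2w).
\]
Here $0<|\alpha|,|\beta|<1$, the $\varepsilon_j$ are roots of unity of the same order,
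and $(\alpha-\beta^m)c=(\varepsilon_1-\varepsilon_2^m)c=0$.

If $c=0$, take $R=\PP^1\times\PP^1$ and $\iota(z,w)=(1/z,1/w)$. If $c\neq0$, put
$\iota(z,w)=(-zw^{-2m},1/w)$. Let $R$ be the Hirzebruch surface obtained by gluing two
copies of $\PP^1\times\C$ by this map, so that $\iota$ exchanges the copies. In terms
of $v=z/w^m$,
\[
f=(v+c\beta^{-m},\beta w),\qquad e=(v,\varepsilon_2w),\qquad \iota=(-v,1/w).
\]
In both cases $\iota$ conjugates $f$ and $e$ to their inverses, and all three maps are
automorphisms of $R$. With $\Sigma=\{(0,0)\}$ we get a reversible system for which
$V=R\setminus(\Sigma\cup\iota\Sigma)$ and $U^+=\C^2\setminus\{0\}$.

Let $e$ act on $Y$ by $(\xi,t)\mapsto(e\xi,t)$, and let $G=\langle e,\iota\rangle$, a
finite group. Conditions (A1)--(A3) pass from $\langle\iota\rangle$ to $G$. For (A4),
add the involution $(\xi,u)\mapsto(e\iota\xi,-u)$, which has a fixed point as in
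Step~4 above. Now apply Proposition~\ref{prop-quot} to $T=S^+$ and
$H=\langle e\rangle$.
\end{proof}

\section{Kato surfaces and proof of the main theorem}\label{sec-kato}

We now realize every Kato surface by a reversible system, up to blow-ups centered on
its curves. After recalling the description by germs, we prove two stability lemmas.
They absorb the errors of the interpolation argument that follows.

\subsection{Kato germs}

All germs are holomorphic germs $(\C^2,0)\to(\C^2,0)$. A \emph{Kato germ} is a
non-invertible germ $\Phi=\pi\circ\sigma$ such that $D\Phi(0)$ has spectral radius
less than one, where $\pi$ is a composition of point blow-ups over $0$ and $\sigma$ is
a local biholomorphism.

Take a small ball $B$ with $\Phi(\overline B)\subset B$. Gluing the two boundary
components of $\pi^{-1}(\overline B)\setminus\sigma(B)$ by $\sigma\circ\pi$ gives a
compact surface $S(\pi,\sigma)$. If we keep only the blow-ups of the successive images
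of $\sigma(0)$, we obtain a Kato surface $S(\Phi)$. It depends only on the conjugacy
class of $\Phi$, and the exceptional curves close up to compact curves in it. Every
Kato surface arises in this way \cite{Ka78,Dl84}.

The eigenvalues of $D\Phi(0)$ are $0$ and some $\lambda$ with $|\lambda|<1$. If
$\lambda\ne0$, then by Dloussky--Kohler \cite{DK98} the germ is conjugate to an
\emph{Enoki germ}
\begin{equation}\label{eq-enoki}
\Phi_a(z,w)=\Bigl(w^nz+\sum_{k=1}^na_kw^k,\ \lambda w\Bigr),\qquad a\in\C^n,\ n\ge1 .
\end{equation}

Let $o\in\Sigma$ be a periodic point of a reversible system, of period $\nu$. We call
the germ of $f^\nu$ at $o$ the \emph{return germ}.

\begin{lemma}\label{lem-return}
If the return germ $\Phi$ of a reversible system is not invertible, then it is a Kato
germ and $S(\Phi)$ is embeddable.
\end{lemma}

\begin{proof}
Let $B\subset\B^+$ be a small ball around $o$ with $\Phi(\overline B)\subset B$. The map
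$\pi=x_0:R_{-\nu,0}\to R$ is a birational morphism, and it is an isomorphism over
$\overline B\setminus\{o\}$. The inverse $\sigma$ of $x_{-\nu}$ is defined near
$\overline B$, and $\Phi=\pi\circ\sigma$.

The set $\{x_0\in\overline B,\ x_{-\nu}\notin B\}$ is a fundamental domain for $f$ on
$U^+$, and $f^\nu$ identifies its two boundary components. Forgetting the terms outside
$[-\nu,0]$ maps it onto $\pi^{-1}(\overline B)\setminus\sigma(B)$, compatibly with the
gluings. This map is an isomorphism where $x_0\ne o$. Next contract the exceptional
curves of $\pi$ which do not come from blowing up an image of $\sigma(o)$. For small
$B$ they miss $\sigma(\overline B)$. We obtain bimeromorphic morphisms
\[
S^+\longrightarrow S(\pi,\sigma)\longrightarrow S(\Phi),
\]
whose composition is an isomorphism over the complement of the compact curves of
$S(\Phi)$. So it is a sequence of blow-ups at points lying on compact curves. Apply
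Theorem~\ref{thm-susp} and Lemma~\ref{lem-model}.(ii).
\end{proof}

\subsection{Perturbations of Kato germs}

For $N\ge2$ let $\mc G_N$ be the group of germs $h(x)=x+O(|x|^N)$. It is normalized by
all invertible germs. Put $b(z,w)=(w,wz)$. Every Kato germ is a composition of
invertible germs and copies of $b$. From $b^{-1}(u,v)=(v/u,u)$ we get
\begin{equation}\label{eq-move}
\mc G_{N+1}\circ b\subset b\circ\mc G_N .
\end{equation}
The first lemma is a form of finite determinacy; compare \cite{Dl84}.

\begin{lemma}\label{lem-nilp}
Let $\Phi$ be a composition of invertible germs and $n\ge1$ copies of $b$, with
$D\Phi(0)$ nilpotent. Then $\Phi\circ h$ is conjugate to $\Phi$ for every
$h\in\mc G_{4n+1}$.
\end{lemma}

\begin{proof}
Put $N=4n+1$. Near $0$ we have $\|(Db)^{-1}\|\le C|b|^{-1}$. Hence
$\|(D\Phi^j)^{-1}\|\le C|\Phi^j|^{-jn}$ for $j=1,2$. Also $\Phi^2(x)=O(|x|^2)$.

Let $v$ be a holomorphic vector field on a small $\Phi$-invariant ball, with
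$\|v\|:=\sup|v(x)|/|x|^N<\infty$. Its meromorphic pullbacks satisfy
\[
|\Phi^*v|\le C\|v\|\,|x|^2,\qquad
|(\Phi^2)^*v|\le C\|v\|\,|x|^{2(N-2n)}=C\|v\|\,|x|^{N+1},
\]
with $C$ independent of the radius. So they are holomorphic, and
$\|(\Phi^2)^*v\|\le\frac12\|v\|$ if the ball is small.

The isotopy $\id+s(h-\id)$, $0\le s\le1$, is generated by vector fields $v_s$ with
$\sup_s\|v_s\|<\infty$. Let $h_k$ be the time-one map of $(\Phi^k)^*v_s$. Then $h_0=h$
and $\Phi h_{k+1}=h_k\Phi$. On a fixed smaller ball,
$|h_k(x)-x|\le C2^{-k/2}|x|^2$. Hence $\psi=\lim h_k\cdots h_1h_0$ exists and lies in
$\mc G_2$. Letting $k\to\infty$ in
$\Phi h_k\cdots h_0=h_{k-1}\cdots h_0\Phi h$ gives $\Phi\psi=\psi\Phi h$.
\end{proof}

For Enoki germs we vary the parameter $a$ in order to compensate for the perturbation.

\begin{lemma}\label{lem-enoki}
Fix $n$ and $\lambda$, a closed ball $\mc A\subset\C^n$ with center $a^0$, and a
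neighborhood of $0\in\C^2$. Let $h_a\in\mc G_2$, $a\in\mc A$, be a continuous family of
holomorphic maps on this neighborhood. If all $h_a$ are sufficiently close to the
identity in the uniform norm, then $\Phi_a\circ h_a$ is conjugate to $\Phi_{a^0}$ for
some $a\in\mc A$.
\end{lemma}

\begin{proof}
Write $\Psi=\Phi_a\circ h_a$ and $w_1=w\circ h_a$. All constructions below are continuous
in $a$. The words ``close'' and ``small'' refer to uniform bounds on fixed smaller
neighborhoods of $0$, which tend to zero with $\sup_a|h_a-\id|$. Choose $\varrho$ with
$\varrho^2<|\lambda|<\varrho$. In a norm $\max(\delta|z|,|w|)$ with $\delta$ small, we
have $|\Psi(x)|\le\varrho|x|$ on a fixed bidisc.

The series
\[
W=w+\sum_{k\ge0}\lambda^{-k}(w_1-w)\circ\Psi^k=\lim_k\lambda^{-k}w\circ\Psi^k
\]
converges. The function $W$ is close to $w$, has linear part $w$, and satisfies
$W\circ\Psi=\lambda W$. It vanishes on the curve $w_1=0$, which $\Psi$ contracts to $0$.
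So $W/w_1$ is holomorphic, close to $1$, and equal to $1$ at $0$.

The Jacobian of $\Psi$ is $\lambda w_1^n\det Dh_a$. In the coordinates $(z,W)$ we
therefore have $\partial_z(z\circ\Psi)=W^n(1+\epsilon)$, with $\epsilon$ small and
$\epsilon(0)=0$. Define $Z$ by
\[
\partial_zZ=\prod_{k\ge0}(1+\epsilon\circ\Psi^k),\qquad Z(0,W)=0 .
\]
Then $\partial_z(Z\circ\Psi)=W^n\partial_zZ$. Hence $Z\circ\Psi=W^nZ+Q(W)$, where
$Q=\sum_{k\ge1}q_kW^k$ is close to $\sum_{k=1}^na_kW^k$.

Finally put $v(W)=\sum_{k\ge1}v_kW^k$, where
\[
v_k=\sum_{j\ge1}\lambda^{(j-1)k+nj(j-1)/2}\,q_{k+jn}.
\]
By the Cauchy estimates these series converge, and $v$ is holomorphic near $0$ and small.
We have $v_k=q_{k+n}+\lambda^{k+n}v_{k+n}$. So in the coordinates $(Z+v(W),W)$ the germ
$\Psi$ becomes $\Phi_{a'}$, with $a_k'=q_k+\lambda^kv_k$. The map $a\mapsto a'$ is
continuous and uniformly close to the identity of $\mc A$. By Brouwer's theorem it takes
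the value $a^0$.
\end{proof}

\subsection{Reversible systems with prescribed return germ}

Call a germ \emph{elementary} if it has the form
\[
e(z,w)=\bigl(w,\ A(w)z+B(w)\bigr),\qquad A\not\equiv0,\quad B(0)=0 .
\]
For example, $b$ is elementary. The next lemma is the familiar generation of jets by
shears and overshears \cite{AL92}.

\begin{lemma}\label{lem-jets}
For every $N$, each invertible germ is congruent modulo $\mc G_N$ to a composition of
invertible elementary germs.
\end{lemma}

\begin{proof}
These compositions form the group generated by $(w,z)$ and the germs $(A(w)z+B(w),w)$
with $A(0)\ne0$. It contains ${\rm GL}_2(\C)$. For $k\ge2$, its elements in $\mc G_k$
define a ${\rm GL}_2(\C)$-submodule of $\mc G_k/\mc G_{k+1}$, the space of homogeneous
vector fields of degree $k$. This space is the sum of two irreducible modules, one of
which consists of the divergence-free fields. The submodule contains the divergence-free
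field $w^k\partial_z$ and the field $w^{k-1}z\partial_z$, which is not divergence-free.
So it is the whole space, and we conclude by induction on $k$.
\end{proof}

\begin{prop}\label{prop-real}
Let $e_i=(w,A_i(w)z+B_i(w))$, $1\le i\le\nu$, be elementary germs, not all invertible.
Assume that the differential of $e_\nu\cdots e_1$ at $0$ has spectral radius less than
one. Let $N\ge2$.
\begin{enumerate}[(i)]
\item There is a reversible system on $\PP^1\times\PP^1$ whose return germ is, in
suitable coordinates,
\[
(h_\nu'e_\nu h_\nu)\circ\cdots\circ(h_1'e_1h_1),\qquad h_i,h_i'\in\mc G_N .
\]
\item Replace $B_1$ by $B_1+\sum_{k=1}^na_kw^k$, where $a$ runs over a compact subset of
$\C^n$ on which the spectral condition holds. Then the systems can be chosen so that the
$h_i,h_i'$ depend continuously on $a$ and are as close to the identity as we wish,
uniformly in $a$, on a fixed neighborhood of $0$.
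\end{enumerate}
\end{prop}

\begin{proof}
Matrices act on $\PP^1$ by M\"obius transformations, and the kernel and image of a matrix
of rank one are regarded as points of $\PP^1$. Put $J=\diag(-1,1)$. We shall take
\[
f(x,y)=(y,\mathsf M(y)x),\qquad \iota(x,y)=(-y,-x),
\]
where $\mathsf M$ is a polynomial matrix of the form
\begin{equation}\label{eq-M}
\mathsf M(y)=J\,\adj\bigl(\mathsf L(-y)\bigr)\,J\,\mathsf L(y)
\end{equation}
and $\adj$ denotes the adjugate. Then $\mathsf M(-y)=J\adj(\mathsf M(y))J$, which gives
$\iota f\iota=f^{-1}$.

\smallskip\noindent\emph{Step 1: local models.}
Choose complex numbers $y_i,k_i$ ($i\in\Z/\nu$), $c$ and $d$ such that they and their
negatives are all distinct. We call all these numbers and their negatives the
\emph{marked points}. Put $I=\{i:A_i(0)=0\}$ and fix $i_0\in I$. Let $\zeta_i$ be a
M\"obius transformation with $\zeta_i(y_i)=0$ and $\zeta_i(k_{i+1})=\infty$. Define a
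matrix function $\mathsf m$ on small disjoint discs around the marked points as follows.
\begin{itemize}
\item Near $y_i$, put
$\mathsf m(y)=\zeta_{i+1}^{-1}
\begin{pmatrix}A_i(\zeta_i(y))&B_i(\zeta_i(y))\\0&1\end{pmatrix}\zeta_{i-1}$.
\item Near $c$, it is an invertible constant sending $\infty$ to $y_{i_0}$.
\item Near $-k_i$, it is an invertible constant sending $-y_i$ to $y_{i_0}$.
\item Near $-y_i$, $-c$, $k_i$ and $\pm d$, it is the identity.
\end{itemize}
At $o_i=(y_{i-1},y_i)$ use the coordinates $(\zeta_{i-1}(x),\zeta_i(y))$. The map
$(x,y)\mapsto(y,\mathsf m(y)x)$ sends $o_i$ to $o_{i+1}$, and its germ is $e_i$. For
$i\in I$, the matrix $\mathsf m(y_i)$ has kernel $k_i$ and image $y_{i+1}$.

\smallskip\noindent\emph{Step 2: interpolation.}
Put $D(y)=\prod_i(y-y_i)^{{\rm ord}_0A_i}$. After shrinking the discs once and for all,
we can write $\mathsf m$ as a nowhere vanishing scalar function times
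$\mathsf g\diag(D,1)\mathsf g'$, with $\mathsf g,\mathsf g'$ holomorphic and
${\rm SL}_2$-valued. We may also assume that $\mathsf g,\mathsf g'$ are products of
unipotent triangular matrices with holomorphic entries. By Runge's theorem with
interpolation, approximate these entries by polynomials with the same $N$-jets at the
marked points. This gives a polynomial matrix $\mathsf L$ with $\det\mathsf L=D$ such
that, on each disc and up to a nowhere vanishing scalar,
\begin{equation}\label{eq-approx}
\mathsf L=\mathsf u\,\mathsf m\,\mathsf u'.
\end{equation}
Here $\mathsf u,\mathsf u'$ are as close to the identity as we wish, and agree with it to
order $N$ at the center.

In case (ii), the model near $y_1$ is multiplied on the left by
$1+\sum_ka_k\zeta_1(y)^k\mathsf n_1$, for a constant nilpotent matrix $\mathsf n_1$.
Multiply $\mathsf L$ on the left by $1+\sum_ka_kr_k(y)\mathsf n_1$, where the polynomial
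$r_k$ approximates and interpolates $\zeta_1(y)^k$ near $y_1$ and $0$ near the other
marked points. Then \eqref{eq-approx} holds uniformly and continuously in $a$.

Since $\mathsf m$ is the identity near $-y_i$, $-c$, $k_i$ and $-d$, the matrix
$\mathsf M$ of \eqref{eq-M} also has the form \eqref{eq-approx} near $y_i$, $c$, $-k_i$
and $d$. Its determinant is $D(y)D(-y)$.

\smallskip\noindent\emph{Step 3: the fiber at infinity.}
Let $\mathsf n$ be a nilpotent matrix with kernel and image $-c$. Let $r$ be a polynomial
which is small on the discs, vanishes to order $N$ at the marked points, and has degree
greater than $\deg\mathsf M$ (for all $a$, in case (ii)). Replace $\mathsf L$ by
$\mathsf L(1+r\mathsf n)$. This preserves the conclusions of Step~2, and it replaces
$\mathsf M$ by
\[
\bigl(1-r(-y)J\mathsf nJ\bigr)\,\mathsf M(y)\,\bigl(1+r(y)\mathsf n\bigr).
\]
The product $J\mathsf nJ\,\mathsf M(y)\,\mathsf n$ is a scalar polynomial times a constant
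matrix with image $c$ and kernel $-c$. It is nonzero at $y=d$, because $\mathsf M(d)$ is
scalar and $c\neq-c$. By the choice of $\deg r$, the leading coefficient of the new
$\mathsf M$ therefore has image $c$ and kernel $-c$.

\smallskip\noindent\emph{Step 4: the critical orbits.}
The matrix $\mathsf M$ degenerates only at $\infty$ and at $\pm y_i$ for $i\in I$. So
$\Ind(f)$ consists of the points $(-c,\infty)$, $(k_i,y_i)$ and $(-y_{i+1},-y_i)$, for
$i\in I$. Applying $\iota$ gives
\[
\Ind(f^{-1})=\{(\infty,c)\}\cup\{(-y_i,-k_i),\ o_{i+1}:\ i\in I\}.
\]
By construction $f(o_i)=o_{i+1}$, and
\[
(\infty,c)\mapsto(c,y_{i_0})\mapsto o_{i_0+1},\qquad
(-y_i,-k_i)\mapsto(-k_i,y_{i_0})\mapsto o_{i_0+1}.
\]
Let $\Sigma$ consist of all the $o_i$ and the points in these chains, for $i\in I$. The
second coordinates of its points are among $y_i$, $c$, $-k_i$. The only points of
$\iota\Sigma$ with such a second coordinate are the $(k_i,y_i)$, and these are not in
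$\Sigma$. So $\Sigma\cap\iota\Sigma=\varnothing$.

Finally, \eqref{eq-approx} for $\mathsf M$ shows that the germ of $f$ at $o_i$ is
$h_i'e_ih_i$, with $h_i,h_i'$ as required. In particular the cycle $(o_i)$ is attracting.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop-kato}
Every Kato surface $S(\Phi)$ is embeddable.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-return}, it suffices to find a reversible system whose return germ is
conjugate to $\Phi$.

Suppose first that $D\Phi(0)$ is nilpotent. Write $\Phi$ as a composition of invertible
germs and $n$ copies of $b$, and put $N=5n+1$. Apply Lemma~\ref{lem-jets} to the
invertible factors, and move the errors to the right by \eqref{eq-move}. We obtain
$\Phi\in e_\nu\cdots e_1\,\mc G_{4n+1}$, where $n$ of the elementary germs $e_i$ equal $b$
and the others are invertible. By \eqref{eq-move} again, the return germ given by
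Proposition~\ref{prop-real}.(i) lies in the same set. So it equals $\Phi\circ h$ with
$h\in\mc G_{4n+1}$, and Lemma~\ref{lem-nilp} applies.

Otherwise we may assume $\Phi=\Phi_{a^0}$, as in \eqref{eq-enoki}. We have
$\Phi_a=e_2e_1$, with
\[
e_1(z,w)=\Bigl(w,\ w^nz+\sum_{k=1}^na_kw^k\Bigr),\qquad e_2(z,w)=(w,\lambda z).
\]
Apply Proposition~\ref{prop-real}.(ii) with $N=2$ and $a$ in a closed ball around $a^0$.
Since $e_2$ is linear and invertible, the return germ is conjugate to $\Phi_a\circ h_a$,
where $h_a=h_1h_2'e_2h_2h_1'e_2^{-1}$. This family satisfies the hypotheses of
Lemma~\ref{lem-enoki}. So for some $a$ the return germ is conjugate to $\Phi_{a^0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The minimal model of $S$ is embeddable by Proposition~\ref{prop-elliptic},
\ref{prop-hopf} or~\ref{prop-kato}. Since $S$ is obtained from it by blowing up points,
$S$ is embeddable by Lemma~\ref{lem-model}.(i).
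\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-all}]
If $S$ is K\"ahler, take $S\times\PP^1$. Otherwise its minimal model is elliptic or of
class VII. In the latter case it is a Hopf or an Inoue surface when $b_2=0$ \cite{Te94},
and a Kato surface when $b_2>0$ \cite{OA26,VII26}. Inoue surfaces are excluded by
hypothesis, so Theorem~\ref{main} applies.
\end{proof}

\end{document}
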